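\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\hav}{\operatorname{hav}}
\newcommand{\B}{\overline{B}}
\newcommand{\D}{\overline{D}}

\begin{document}

\title[Plateau Problem for Arbitrary Jordan Curves]{Plateau Problem for Arbitrary Jordan Curves in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every null-homotopic Jordan curve in a homogeneously regular Riemannian manifold bounds a minimal disk, even if it bounds no disk of finite area. The result extends to metric spaces with local upper curvature bounds, and it fails under a quadratic isoperimetric inequality alone.
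\end{abstract}

\maketitle

\section{Introduction}

The Plateau problem for disks can be posed at two levels of generality. At the first level, the Jordan curve $\Gamma$ is assumed to bound some disk of finite area, and the task is to find one of least area. At the second level, $\Gamma$ is arbitrary. Then every disk spanning $\Gamma$ may have infinite area, and the task is to find a minimal disk which is continuous up to $\Gamma$ and has least area on each compact subdisk. In $\BR^n$, Douglas \cite{Do} and Rad\'o \cite{Ra} settled the first problem. Douglas also settled the second, by approximating $\Gamma$ with polygons.

The first problem has since been solved in great generality. After Lonseth's work in hyperbolic space \cite{Lo}, Morrey \cite{Mo} treated homogeneously regular Riemannian manifolds, which include all closed manifolds and their covers. Spaces with curvature bounds were studied in \cite{Ni, MZ}. Lytchak and Wenger \cite{LW} solved the problem in all proper metric spaces, and proved continuity of the solutions under a local quadratic isoperimetric inequality. Later work covers spaces which are not locally compact \cite{GW}, rectifiable curves with self-intersections \cite{Cr, CF}, and Lipschitz solutions in $\CAT(\kappa)$ spaces \cite{LS}.

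These methods do not reach the second problem. They begin with a finite bound on the total area, while the limit argument of Douglas rests on the Poisson integral. As far as we know, the second problem has remained open for Riemannian manifolds of variable curvature, even closed ones. Our main result solves it. Below, $D$ is the open unit disk.

\begin{thm}\label{main}
Let $M$ be a homogeneously regular Riemannian manifold, and let $\Gamma$ be any null-homotopic Jordan curve in $M$. Then there is a continuous map $u:\D\to M$ which sends $S^1$ homeomorphically onto $\Gamma$, is smooth, conformal and harmonic in $D$, and has least area on every compact subdisk.

Apart from smoothness, the same holds in every proper geodesic space which is locally of curvature bounded above and satisfies a local quadratic isoperimetric inequality.
\end{thm}

The second part covers all Cartan--Hadamard manifolds and all proper $\CAT(0)$ spaces. In view of \cite{LW}, one might expect the isoperimetric inequality to be enough by itself. This is not the case.

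\begin{thm}\label{example}
There is a compact geodesic space $X$ satisfying a quadratic isoperimetric inequality, and a null-homotopic Jordan curve $\Gamma\subset X$, such that no continuous map $\D\to X$ spanning $\Gamma$ is conformal and has least area on every compact subdisk.
\end{thm}

Like Douglas, we take a limit of least area disks bounded by rectifiable approximations of $\Gamma$. To control them, we fold each disk into a small ball whose center moves with the point of the domain. This bounds the area outside the moving ball by the energy of the center, whatever the total area is (Lemma \ref{key}). With a fixed center, such folding is the classical proof of the maximum principle for minimizers, see \cite{Jo}. We combine the estimate with the logarithmic subharmonicity of minimal disks, which goes back to Beckenbach and Rad\'o \cite{BR}.

The paper is arranged as follows. Section 2 collects definitions and background. Section 3 contains the local estimates, and Section 4 proves Theorem \ref{main}. We prove Theorem \ref{example} in Section 5, and close with two questions in Section 6.

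\section{Preliminaries}

In this section, we fix the setting and recall the facts needed later. We write $\B(a,r)$ for closed balls in the target, $D(z,\rho)$ for open disks in the plane, and $D_t=D(0,t)$.

\begin{defn}
A metric space $X$ is {\em admissible} if the following hold.
\begin{itemize}
\item $X$ is proper and geodesic.
\item Every point has a neighborhood which is $\CAT(\kappa)$, where $\kappa$ may depend on the point.
\item There are $C_0,\ell_0>0$ such that every Lipschitz loop of length $\ell\leq \ell_0$ is the trace of a Sobolev disk of area at most $C_0\ell^2$.
\end{itemize}
\end{defn}

Smooth Riemannian manifolds satisfy the second condition \cite{BH}. Homogeneously regular ones, where the balls of a fixed radius are uniformly bi-Lipschitz to a Euclidean ball, also satisfy the third \cite{LW}. Until Section 5, $X$ is admissible.

\subsection{Least area disks}

We use Sobolev maps into metric spaces as in \cite{KS, LW}. For manifolds, all the notions have their usual meaning.

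Let $\Omega\subset\BR^2$ be a bounded Lipschitz domain. A continuous map $w:\overline\Omega\to X$ is in $W^{1,2}$ if and only if it is absolutely continuous on almost all horizontal and vertical lines, with metric speeds $|w_x|,|w_y|\in L^2$. At almost every point, $w$ has an approximate metric differential. This seminorm gives the speed of $w$ along almost every line and circle, and in our setting it comes from a possibly degenerate inner product \cite[Section 11]{LW}. The map is {\em conformal} if the seminorm is a multiple of the Euclidean norm almost everywhere. Put
$$|\nabla w|^2=|w_x|^2+|w_y|^2,\qquad E(w)=\frac12\int_\Omega|\nabla w|^2 .$$
The energy $E$ is conformally invariant, and lower semicontinuous under uniform convergence. We have $\Area(w)\leq E(w)$, with equality exactly when $w$ is conformal. Sobolev maps with matching traces can be glued.

\begin{defn}\label{defdisk} Let $\Omega$ be a Lipschitz Jordan domain, and let $\Gamma\subset X$ be a Jordan curve.
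\begin{itemize}
\item A {\em least area disk} on $\Omega$ is a continuous conformal map $u:\overline\Omega\to X$ in $W^{1,2}$ with $\Area(u)\leq\Area(v)$ for all $v\in W^{1,2}(\Omega,X)$ having the same trace.
\item A continuous map $u:\D\to X$ {\em spans} $\Gamma$ if $u|_{S^1}$ is a weakly monotone parametrization of $\Gamma$.
\item A {\em minimizing disk} is a continuous map $u:\D\to X$ whose restriction to $D_t$ is a least area disk for every $t<1$.
\end{itemize}
\end{defn}

A least area disk also minimizes energy for its boundary values, since $E(u)=\Area(u)\leq\Area(v)\leq E(v)$. Hence, in a Riemannian manifold it is smooth and harmonic in the interior \cite{Mo}. Being a least area disk is preserved by restriction to Lipschitz Jordan subdomains, and by conformal maps between $D$ and a rectangle.

By triangulating finely and coning in small $\CAT(\kappa)$ balls, one sees that continuous maps $\D\to X$ are uniform limits of Lipschitz maps, and that null-homotopic Lipschitz loops bound Lipschitz disks. Thus, the existence theory for the first problem gives the following.

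\begin{lem}\label{exist} \cite[Theorems 1.1, 1.4 and Section 11]{LW}
Every rectifiable null-homotopic Jordan curve in $X$ is spanned by a least area disk on $D$.
\end{lem}

The next two lemmas are standard, and we include short proofs. For the first one in manifolds, see also \cite{BG}.

\begin{lem}\label{approx}
Every injective loop $\gamma:S^1\to X$ is a uniform limit of injective rectifiable loops.
\end{lem}

\begin{proof}
Divide $S^1$ into $n\geq4$ equal arcs $A_i$ whose images have small diameter. Choose an inscribed geodesic polygon $c$ so close to $\gamma$ that $c(s)=c(t)$ implies that $s$ and $t$ are closer than $2\pi/(3n)$. Let $s_i$ be the first point of $A_{i-1}$ with $c(s_i)\in c(A_i)$, say $c(s_i)=c(s_i')$ with $s'_i\in A_i$. Then $s_i'$ lies in the first third of $A_i$, and $s_{i+1}$ in the last third. Two of the paths $c|_{[s_i',s_{i+1}]}$ meet only if they are consecutive, and then only at their common endpoint. Replace each of them by a shortest path in its image with the same endpoints, parametrized by $A_i$.
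\end{proof}

\begin{lem}\label{interior}
Least area disks on a fixed domain, with energy at most $\Lambda$, are equicontinuous on compact subsets.
\end{lem}

\begin{proof}
Let $A(\rho)$ be the area of $u$ on $D(z,\rho)$, and $\ell(\rho)$ the length of its boundary. By conformality, $\ell^2\leq2\pi\rho A'$ for almost every $\rho$. A $W^{1,2}$ loop is joined to its constant speed parametrization by an annulus of zero area. So $A\leq C_0\ell^2$ if $\ell\leq\ell_0$, and otherwise $A\leq\Lambda\ell^2/\ell_0^2$. Hence $A\leq C\rho A'$ with $C=C(C_0,\ell_0,\Lambda)$, and $A(\rho)\leq\Lambda(\rho/\delta)^{1/C}$ if $\rho<\delta$ and $D(z,\delta)$ lies in the domain. Morrey's Dirichlet growth theorem, applied to the functions $d(x,u)$ for $x\in X$, gives a uniform H\"older bound.
\end{proof}

\subsection{Triangle comparison}\label{comp}

Fix a compact set $K\subset X$. After multiplying the metric by a constant, we may assume that {\em $\B(q,1)$ is $\CAT(1)$ for every $q\in K$}.

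Let $a,x,x'$ lie in one of these balls, with $s=d(a,x)$ and $s'=d(a,x')$ in $(0,1]$. Let $y\in[a,x]$ and $y'\in[a,x']$ be at distances $\sigma$ and $\sigma'$ from $a$. Put $\hav t=\sin^2(t/2)$. The $\CAT(1)$ inequality and the spherical law of cosines give
$$\hav d(y,y')\leq\hav(\sigma-\sigma')+\frac{\sin\sigma\sin\sigma'}{\sin s\sin s'}\big(\hav d(x,x')-\hav(s-s')\big).$$
In particular, if $a$ is fixed while $x$ and $\sigma$ vary absolutely continuously, then
\begin{equation}\label{speed}
|\dot y|^2\leq\dot\sigma^2+\frac{\sin^2\sigma}{\sin^2 s}\big(|\dot x|^2-\dot s^2\big).
\end{equation}
If $\sigma$ is a piecewise $C^1$ function of $s$, the local Lipschitz constant of $x\mapsto y$ is therefore bounded by
\begin{equation}\label{liploc}
\max\Big\{\Big|\frac{d\sigma}{ds}\Big|,\ \frac{\sin\sigma}{\sin s}\Big\}.
\end{equation}
For $0\leq\sigma\leq s\leq1$, we have $s/2\leq\sin s\leq s$ and $\sin s-\sin\sigma\geq(s-\sigma)/2$. Hence,
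\begin{equation}\label{sine}
\frac{\sin\sigma}{\sin s}\leq\frac{2\sigma}{s}\qquad\text{and}\qquad\frac{\sin\sigma}{\sin s}\leq1-\frac12\Big(1-\frac\sigma s\Big).
\end{equation}

\section{Local Area Bounds}

In this section, we prove estimates for least area disks which do not depend on their total area. We keep the set $K$ and the normalization of Section \ref{comp}.

\begin{rmk}
Let $\Gamma_k\to\Gamma$ be rectifiable curves spanned by least area disks $u_k$. In $\BR^n$, the maps $u_k$ are bounded harmonic functions, so they have interior gradient bounds even if $\Area(u_k)\to\infty$. In a closed manifold there is no such a priori bound. There may be no convex neighborhood of $\Gamma$, and the Courant--Lebesgue lemma gives nothing without an energy bound. The next lemma replaces the gradient estimate, and it uses convexity only in small balls.
\end{rmk}

\begin{lem}\label{key} {\rm [Moving Barrier]}
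Let $u$ be a least area disk on $\Omega$, and let $0<r\leq 1/10$. Let $p:\overline\Omega\to K$ and $\eta:\overline\Omega\to[0,1]$ be continuous and in $W^{1,2}$. Suppose that $d(u,p)\leq r$ and $\eta=0$ on $\partial\Omega$. Put
$$\lambda=\min\big\{1,\ (d(u,p)-r)_+/r\big\},\qquad \mu=\max\{\lambda,\eta\}.$$
Then
$$\int_\Omega\mu^2|\nabla u|^2\leq 2048\int_\Omega\big(|\nabla p|^2+|\nabla\eta|^2\big).$$
\end{lem}

\begin{proof}
Define
$$f(s)=\begin{cases}s& 0\leq s\leq r,\\ s-(s-r)^2/(2r)& r\leq s\leq2r,\\ (5r-s)/2& 2r\leq s\leq5r,\\ 0& s\geq5r.\end{cases}$$
With $\lambda=\min\{1,(s-r)_+/r\}$, we have
$$|f'|\leq1-\frac\lambda2,\qquad |1-f'|\leq2\lambda,\qquad \frac{\lambda^2}4\leq1-\frac fs\leq\lambda .$$
For $q\in K$, $x\in X$ and $\eta\in[0,1]$, let $s=d(q,x)$ and $\sigma=(1-\eta^2)f(s)$. Let $\Phi(q,x,\eta)$ be the point of $[q,x]$ at distance $\sigma$ from $q$. This is $q$ if $s\geq5r$, so only geodesics inside a $\CAT(1)$ ball are involved. We bound the local Lipschitz constant of $\Phi$ in each variable.

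{\em The variable $x$:} Both $|\partial\sigma/\partial s|$ and $\sigma/s$ are at most $1-\mu^2/4$. By \eqref{liploc} and \eqref{sine}, the constant is at most $1-\mu^2/8$.

{\em The variable $q$:} View $\Phi$ as the point of $[x,q]$ at distance $s-\sigma$ from $x$. We have $|1-\partial\sigma/\partial s|\leq2\lambda+\eta^2\leq3\mu$ and $(s-\sigma)/s\leq\lambda+\eta^2\leq2\mu$. By \eqref{liploc} and \eqref{sine} with vertex $x$, the constant is at most $4\mu$.

{\em The variable $\eta$:} The constant is $2\eta f(s)\leq3r\eta\leq\mu$.

These bounds are continuous in $(q,x,\eta)$. Hence $v=\Phi(p,u,\eta)$ is continuous and in $W^{1,2}$, and almost everywhere
$$|v_x|\leq\Big(1-\frac{\mu^2}8\Big)|u_x|+4\mu\big(|p_x|+|\eta_x|\big).$$
For $0<\theta<1$, convexity gives $(\theta b+c)^2\leq\theta b^2+c^2/(1-\theta)$. Therefore,
$$|v_x|^2\leq\Big(1-\frac{\mu^2}8\Big)|u_x|^2+256\big(|p_x|^2+|\eta_x|^2\big),$$
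which is also true where $\mu=0$. The same holds for $v_y$. On $\partial\Omega$ we have $v=u$, so $E(u)\leq E(v)$. As $E(u)$ is finite, the lemma follows by integration.
\end{proof}

\begin{lem}\label{max} {\rm [Maximum Principle]}
Let $u$ be a least area disk on $\Omega$, $a\in K$ and $r\leq1/10$. If $u(\partial\Omega)\subset\B(a,r)$, then $u(\Omega)\subset\B(a,r)$.
\end{lem}

\begin{proof}
Lemma \ref{key} with $p\equiv a$ and $\eta\equiv0$ shows that $(d(a,u)-r)_+$ has zero gradient. This function vanishes on $\partial\Omega$.
\end{proof}

Now we control $u$ near the boundary. Let $\Omega$ be $D$ or a rectangle, $z_0\in\partial\Omega$ and $\delta\leq1/2$. Put $H_\rho=\Omega\cap D(z_0,\rho)$. If $\Omega$ is a rectangle, we assume that $H_\delta$ is a half disk.

\begin{lem}\label{bdry}
Let $u,p,\lambda$ be as in Lemma \ref{key}, with $r\leq1/50$. Suppose that $u(\partial\Omega\cap D(z_0,\delta))\subset\B(a,r)$ for some $a\in K$, and that
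$$\int_{H_\delta}\big(\lambda^2|\nabla u|^2+|\nabla p|^2\big)\leq\Lambda .$$
Then $u(H_{\delta'})\subset\B(a,5r)$, where $\delta'>0$ depends only on $\delta,\Lambda$ and $r$.
\end{lem}

\begin{proof}
Let $F=(d(u,p)-2r)_+$. Since $\lambda=1$ where $F>0$, we have $|\nabla F|\leq\lambda|\nabla u|+|\nabla p|$. So $G=|\nabla F|+|\nabla p|$ satisfies $\int_{H_\delta}G^2\leq5\Lambda$. Put $\delta'=\delta\exp(-40\Lambda/r^2)$. By the Courant--Lebesgue argument, there is $\rho\in(\delta',\delta)$ such that $F$ and $p$ are absolutely continuous on the arc $\beta=\Omega\cap\partial D(z_0,\rho)$, and $\int_\beta G\leq r$.

Let $e\in\partial\Omega$ be an endpoint of $\beta$. Then $F(e)=0$ and $d(p(e),a)\leq2r$. Along $\beta$, we get
$$d(u,a)\leq 2r+F+d(p,p(e))+d(p(e),a)\leq5r.$$
Thus $u(\partial H_\rho)\subset\B(a,5r)$, and Lemma \ref{max} applies on $H_\rho$.
\end{proof}

The last two lemmas show that a limit of least area disks cannot collapse a boundary arc to a point. The first is the analogue in our setting of a result in \cite{BR}.

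\begin{lem}\label{sub}
Let $u$ be a least area disk on $\Omega$ with image in $\B(a,1)$, where $a\in K$. Let $g=d(a,u)^2$. Then $\log(g+\e)+g$ is subharmonic for every $\e>0$.
\end{lem}

\begin{proof}
Let $s=d(a,u)$, and let $\xi\geq0$ be smooth with compact support in $\Omega$. For small $t>0$, let $v$ be the point of $[a,u]$ at distance $(1-t\xi)s$ from $a$. Expanding \eqref{speed} in $t$, and using $s\cot s\leq1$, we get
$$|\nabla v|^2\leq|\nabla u|^2-2t\,\xi\, s\cot s\,|\nabla u|^2-t\,\nabla g\cdot\nabla\xi+O(t^2)\big(1+|\nabla u|^2\big).$$
As $E(u)\leq E(v)$ and $s\cot s\geq\cos s\geq1-s^2/2$, this gives $\Delta g\geq(2-g)|\nabla u|^2$ weakly. By conformality, $|\nabla s|^2\leq\frac12|\nabla u|^2$, so $|\nabla g|^2\leq2g|\nabla u|^2$. Testing with $\xi/(g+\e)$, we obtain
$$\Delta\log(g+\e)\geq\Big(\frac{2-g}{g+\e}-\frac{2g}{(g+\e)^2}\Big)|\nabla u|^2\geq-|\nabla u|^2 .$$
Since $g\leq1$, we also have $\Delta g\geq|\nabla u|^2$. Add the last two inequalities.
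\end{proof}

\begin{lem}\label{collapse}
Let $u_k$ be least area disks on $\Omega$ which converge locally uniformly in $\Omega$ to a map $u$. Let $H\subset\Omega$ be a Lipschitz Jordan domain, $\alpha\subset\partial H$ a nondegenerate arc, and $a\in K$. If $u_k(H)\subset\B(a,1)$ and $u_k\to a$ uniformly on $\alpha$, then $u\equiv a$ in $\Omega$.
\end{lem}

\begin{proof}
Let $g_k=d(a,u_k)^2$ and $g=d(a,u)^2$. Choose positive $\e_k\to0$ with $g_k\leq\e_k$ on $\alpha$. Let $\omega>0$ be the harmonic measure of $\alpha$ in $H$. For large $k$, Lemma \ref{sub} gives
$$\log(g_k+\e_k)\leq\omega\log(2\e_k)+2\quad\text{in }H.$$
Hence $g=0$ in $H$. Let $U$ be the component of $\{g<1\}$ containing $H$. Applying Lemma \ref{sub} on small disks and letting $k\to\infty$, we see that $\log(g+\e)+g$ is subharmonic in $U$. Its decreasing limit as $\e\to0$ equals $-\infty$ on an open set, and hence on all of $U$. Thus $g=0$ on $U$. Then $U$ is also closed in $\Omega$, so $U=\Omega$.
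\end{proof}

\section{Existence of Minimizing Disks}

In this section, we prove Theorem \ref{main}. The main step is to show that the boundary parametrizations of the approximating disks do not degenerate.

\smallskip
{\em The approximating disks.} Let $\gamma:S^1\to X$ be an injective null-homotopic loop with image $\Gamma$. Extend $\gamma$ continuously to $\D$, and let $K$ be a compact neighborhood of the image of this extension. Normalize the metric as in Section \ref{comp}.

Let $\gamma_k$ be injective rectifiable loops converging uniformly to $\gamma$ (Lemma \ref{approx}). They are null-homotopic for large $k$. Let $u_k$ be a least area disk on $D$ spanning $\gamma_k(S^1)$ (Lemma \ref{exist}). We write $u_k|_{S^1}=\gamma_k\circ\varphi_k$. After composing $u_k$ with a conformal or anticonformal automorphism of $D$, the map $\varphi_k:S^1\to S^1$ is monotone of degree one and fixes the cube roots of unity.

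\smallskip
{\em The centers of the barriers.} Fix $r\leq1/50$. Choose a Lipschitz map $P:\D\to K$ with $d(P,\gamma)\leq r/3$ on $S^1$. Let $m\geq6$ be any multiple of $3$ with $4\pi\Lip(P)/m\leq r/3$. We consider only those $k$ with $d(\gamma_k,\gamma)\leq r/3$.

Put $\zeta_j=e^{2\pi ij/m}$, with indices modulo $m$. Choose points $z_j\in\varphi_k^{-1}(\zeta_j)$, taking $z_j=\zeta_j$ when $\zeta_j^3=1$. Consider the arcs
$$I_j=[z_j,z_{j+1}],\qquad J_j=[z_{j+2},z_{j-1}]$$
of $S^1$. Map $D$ conformally onto a rectangle $(0,L_j)\times(0,1)$ so that $I_j$ is the top side and $J_j$ is the bottom side. Let $h_j:\D\to[0,1]$ be the vertical coordinate. Then $\int_D|\nabla h_j|^2=L_j$. All these objects depend on $k$, and we write $L(k)=\max_jL_j$. Define
$$\psi_k=\frac{\sum_jh_j\zeta_j}{\max\{1,\sum_jh_j\}}:\D\to\D,\qquad p_k=P\circ\psi_k .$$

On $I_j$ we have $h_j=1$, and $h_i=0$ unless $i\in\{j-1,j,j+1\}$. So $\psi_k$ is a convex combination of $\zeta_{j-1},\zeta_j,\zeta_{j+1}$ there, while $\varphi_k$ takes values in $[\zeta_j,\zeta_{j+1}]$. Hence $|\psi_k-\varphi_k|\leq4\pi/m$ on $S^1$. Moreover, $|\nabla\psi_k|\leq2\sum_j|\nabla h_j|$. It follows that
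\begin{equation}\label{center}
d(u_k,p_k)\leq r\ \text{ on }S^1,\qquad\int_D|\nabla p_k|^2\leq4m^2\Lip(P)^2L(k).
\end{equation}

\begin{lem}\label{moduli}
For $r,P,m$ as above, the sequence $L(k)$ is bounded.
\end{lem}

\begin{proof}
Suppose not. Passing to a subsequence, we have $L=L(k)=L_j\to\infty$ for a fixed index $j$. Regard $u_k$ and $p_k$ as maps on $R=(0,L)\times(0,1)$. Apply Lemma \ref{key} with $\eta=\operatorname{dist}(\cdot,\partial R)$, for which $\int_R|\nabla\eta|^2=L$. By \eqref{center},
$$\int_R\big(\mu^2|\nabla u_k|^2+|\nabla p_k|^2\big)\leq CL,$$
where $C$ does not depend on $k$. On the other hand, the total variation of $\varphi_k$ along the top and bottom of $R$ is at most $2\pi$.

Consider the $n=\lfloor L\rfloor-2$ squares $(i,i+1)\times(0,1)$ with $1\leq i\leq n$. On at least one of them, the above integral is at most $3CL/n$, and the variation of $\varphi_k$ along the two horizontal sides is at most $6\pi/n$. Translate this square to $Q=(0,1)^2$. On $Q$ we have $\mu\geq\eta=\min\{y,1-y\}$. So, for large $k$,
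\begin{equation}\label{square}
\int_Q\big(\mu^2|\nabla u_k|^2+|\nabla p_k|^2\big)\leq4C,
\end{equation}
and the energy of $u_k$ is bounded on each compact subset of $Q$. After passing to a subsequence, $u_k$ converges uniformly to a constant $a$ on the top side of $Q$, and to a constant $b$ on the bottom side. Here,
$$a\in\gamma([\zeta_j,\zeta_{j+1}]),\qquad b\in\gamma([\zeta_{j+2},\zeta_{j-1}]).$$
Since $\gamma$ is injective, $a\neq b$.

Apply Lemma \ref{bdry} at the midpoint of the top side, using \eqref{square}. It gives a fixed half disk $H\subset Q$ with $u_k(H)\subset\B(a,5r)$ for large $k$. By Lemma \ref{interior} and the properness of $X$, a subsequence of $u_k$ converges locally uniformly in $Q$. By Lemma \ref{collapse}, the limit is the constant $a$. The same argument at the bottom side shows that the limit is the constant $b$. This is a contradiction.
\end{proof}

\begin{lem}\label{equi}
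The maps $\varphi_k$ are equicontinuous.
\end{lem}

\begin{proof}
Fix $r$ and $P$, let $m$ be large, and let $L_*=\sup_kL(k)$. Take four of the marked points $z_1,\dots,z_m$. They divide $S^1$ into four arcs. Let $A$ and $A'$ be two opposite ones. If $I_j\subset A$, then $A'\subset J_j$. So the function $\max\{h_j: I_j\subset A\}$ equals $1$ on $A$ and $0$ on $A'$, and its Dirichlet integral is at most $mL_*$. Thus, the modulus of the family of curves joining $A$ to $A'$ is at most $mL_*$. The same holds for the other pair of arcs, and the two moduli are reciprocal. Therefore, the cross ratio of any four marked points stays away from $0,1,\infty$ as $k\to\infty$.

Three of the marked points are fixed. Considering these three together with $z_i$, we see that no other marked point $z_i$ approaches them. Considering two of them together with $z_i,z_j$, we see that $z_i$ and $z_j$ do not approach each other. So the marked points are separated by a constant independent of $k$. An arc shorter than this constant lies in some $I_j\cup I_{j+1}$, and its image under $\varphi_k$ has length at most $4\pi/m$. As $m$ is arbitrarily large, the lemma follows.
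\end{proof}

We can now prove the main result, in a form which contains Theorem \ref{main}.

\begin{thm}\label{conv} {\rm [Existence of Minimizing Disks]}
Let $X$ be admissible, and let $\Gamma$ and $u_k$ be as above. Then a subsequence of $u_k$ converges uniformly on $\D$ to a minimizing disk $u$, and $u|_{S^1}$ is a homeomorphism onto $\Gamma$.
\end{thm}

\begin{proof}
{\em Convergence:} By Lemma \ref{equi}, we may assume that $\varphi_k$ converges uniformly to a monotone map $\varphi$ of degree one. Given $r\leq1/50$, construct $p_k$ as above. Lemma \ref{moduli}, \eqref{center} and Lemma \ref{key} with $\eta=1-|z|$ give, for large $k$,
\begin{equation}\label{global}
\int_D\big(\mu^2|\nabla u_k|^2+|\nabla p_k|^2\big)\leq\Lambda(r).
\end{equation}
So the energy of $u_k$ is bounded on each $D_t$ with $t<1$. By Lemma \ref{interior}, the sequence is equicontinuous at every point of $D$.

Let $z_0\in S^1$ and $a=\gamma(\varphi(z_0))$. There is $\delta>0$ with $u_k(S^1\cap D(z_0,\delta))\subset\B(a,r)$ for large $k$. By \eqref{global} and Lemma \ref{bdry}, these $u_k$ map a fixed neighborhood of $z_0$ in $\D$ into $\B(a,5r)$. Since $r$ is arbitrary, the sequence is equicontinuous at $z_0$ too. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\D$ to a map $u$ with $u|_{S^1}=\gamma\circ\varphi$.

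{\em Boundary values:} Suppose that $\varphi$ is constant on an arc, so that $u$ equals a point $a\in\Gamma$ there. Apply Lemma \ref{collapse} with $H=D\cap D(z_0,\rho)$, where $z_0$ is the midpoint of the arc and $\rho$ is small. We get $u\equiv a$, which is impossible as $u(S^1)=\Gamma$. Hence $\varphi$ is a homeomorphism.

{\em Minimality:} By lower semicontinuity, $u$ is in $W^{1,2}$ on every $D_t$ with $t<1$. By Fatou's lemma, for almost every $t$ the loops $u|_{\partial D_t}$ and $u_k|_{\partial D_t}$ are bounded in $W^{1,2}$ along a subsequence. Fix such a $t$. These loops are uniformly close and have bounded length. Hence, by triangle comparison, the geodesic homotopy between them is a Sobolev annulus whose area tends to $0$.

Let $v\in W^{1,2}(D_t,X)$ have the same trace as $u$. Gluing the annulus to $v$ gives a competitor for $u_k|_{D_t}$. Along the subsequence, we obtain
$$\Area(u|_{D_t})\leq E(u|_{D_t})\leq\liminf E(u_k|_{D_t})=\liminf\Area(u_k|_{D_t})\leq\Area(v).$$
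Taking $v=u|_{D_t}$ shows that $u$ is conformal on $D_t$. So $u|_{D_t}$ is a least area disk. By restriction, this holds for every $t<1$.
\end{proof}

The proof also shows that the area of the approximating disks can blow up only at $\Gamma$.

\begin{cor} {\rm [Area Bound]}
For every neighborhood $U$ of $\Gamma$, the areas of the parts of $u_k$ outside $U$ are bounded independently of $k$.
\end{cor}

\begin{proof}
Otherwise, these areas tend to infinity along a subsequence, which we may take to converge uniformly by Theorem \ref{conv}. Then $u_k^{-1}(X\setminus U)\subset D_t$ for a fixed $t<1$ and all large $k$. This contradicts \eqref{global}.
\end{proof}

\section{A Curve with No Minimizing Disk}

In this section, we prove Theorem \ref{example}. Definition \ref{defdisk} makes sense in any complete metric space, and we continue to use it. It is well known that a multiple of a curve can be cheaper to fill than the same number of separate copies \cite{Yo, Wh}. We iterate this effect along a mapping telescope of degree two maps. A tiny loop traversed many times will then force a large amount of area to appear at a definite distance from it.

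\smallskip
{\em The telescopes.} For $k\geq1$, let $Y_k$ be the following piecewise flat complex. It has vertices $v_0,\dots,v_{2k}$, edges $t_i$ from $v_i$ to $v_{i+1}$, and a loop $a_i$ at each $v_i$, all of length $1$. For $i<2k$, a regular pentagon $F_i$ is attached along $a_ia_it_ia_{i+1}^{-1}t_i^{-1}$. Its area $A$ satisfies $1<A<2$. Along each $a_i$ we attach a cap $C_i$ of area $4$, made by gluing the two legs of an isosceles triangle with base $1$ and height $8$.

We call the union of the $t_i$ the {\em spine}. Sending $a_i\cup C_i$ to $v_i$, and extending over the pentagons, gives a $1$-Lipschitz retraction onto the spine. It moves each point by at most $10$. In particular, the spine is a geodesic.

\smallskip
{\em The space and the curve.} Let $Q=[-1,1]\times[0,2]$, $x_k=2^{-k}$ and $N_k=4^k$. Scale $Y_k$ by $\e_k=1/(2k)$, and glue its spine isometrically to $\{x_k\}\times[0,1]\subset Q$, with $v_0=(x_k,0)$. Doing this for all $k$ gives a space $Z$.

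Consider the path in $Z$ which runs along $\partial Q$ from $(3x_k/4,0)$ to $(x_k,0)$, goes $N_k$ times around the loop $a_0$ of $Y_k$, and continues to $(5x_k/4,0)$. Its length $\ell_k$ tends to infinity. Glue the bottom of the rectangle $T_k=[0,\ell_k]\times[0,1/\ell_k]$ along this path by arc length. Let $X$ be the resulting space, with its length metric. Since $Y_k$ lies within $10\e_k$ of $Q$, and $T_k$ lies within $1/\ell_k$ of $Z$, the space $X$ is compact and geodesic.

Let $\Gamma$ be obtained from $\partial Q$ by replacing each segment $[3x_k/4,5x_k/4]\times\{0\}$ with the three free sides of $T_k$. The diameter of $T_k$ in $X$ tends to $0$, so $\Gamma$ is a Jordan curve. It is null-homotopic: push each $T_k$ to its bottom, contract the loops $a_0$ in their caps, whose diameters tend to $0$, and contract $\partial Q$ in $Q$.

\begin{lem}\label{qii}
$X$ satisfies a quadratic isoperimetric inequality for loops of all lengths.
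\end{lem}

\begin{proof}
Call a space {\em $C$-fillable} if every $L$-Lipschitz loop in it extends to a $CL$-Lipschitz map on $\D$. This property is scale invariant. It implies a quadratic isoperimetric inequality, since a Lipschitz loop is joined to its constant speed parametrization by an annulus of zero area.

First, the unscaled complexes $Y_k$ are $C$-fillable with $C$ independent of $k$. A loop with $L\leq L_0$ lies in a subcomplex made of boundedly many consecutive pentagons and the adjacent caps. These subcomplexes are simply connected, and there are finitely many of them up to isometry. So the loop extends with constant $C(L_0)L$. If $L>1$, cut the loop into $\lceil L\rceil$ arcs of bounded length, and join the division points to their projections on the spine by geodesics. Filling the resulting quadrilaterals by the first case gives a $CL$-Lipschitz homotopy into the spine. There we cone the loop off.

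Now, $Z$ arises from $Q$, and $X$ from $Z$, by the same operation. A space $X_1$ is formed from $X_0$ by attaching spaces $W_j$, each along a $1$-Lipschitz map from a geodesic segment in $W_j$ to $X_0$. We claim that $X_1$ is $C'$-fillable if $X_0$ and all the $W_j$ are $C$-fillable.

Let $c$ be an $L$-Lipschitz loop in $X_1$. If it misses $X_0$, it lifts to some $W_j$ and can be filled there. Otherwise, on each component $(\alpha,\beta)$ of $c^{-1}(X_1\setminus X_0)$, it lifts to an $L$-Lipschitz path in some $W_j$ with endpoints on the segment. Replacing these paths by constant speed pieces of the segments gives an $L$-Lipschitz loop $c'$ in $X_0$. In $S^1\times[0,\pi]$, consider the triangles
$$\{(\theta,t):\ \alpha\leq\theta\leq\beta,\ \ 0\leq t\leq\min\{\theta-\alpha,\beta-\theta\}\}.$$
Map each of them by a filling in $W_j$ which equals $c(\theta)$ on the base and $c'(\theta)$ on the two upper sides. Outside the triangles, send $(\theta,t)$ to $c'(\theta)$. The triangles are all similar, so this is a homotopy from $c$ to $c'$ with Lipschitz constant at most a fixed multiple of $L$. Filling $c'$ in $X_0$ proves the claim.
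\end{proof}

Together with Lemma \ref{qii}, the next result proves Theorem \ref{example}.

\begin{thm}
No minimizing disk in $X$ spans $\Gamma$.
\end{thm}

\begin{proof}
Suppose that $u$ is such a disk. Let $W\subset X\setminus\Gamma$ be an open set which is an orientable flat surface. On $u^{-1}(W)$, the map $u$ is conformal and locally minimizes energy, so it is holomorphic or antiholomorphic on each component. It is not constant on a component, since that component would be both open and closed in $\D$. In particular, $u$ has only countably many critical values in $W$.

Fix $k$, and write $N=N_k$ and $\e=\e_k$.

{\em A subdisk around $Y_k$:} For $0<w<x_k/4$, let $\tau_w$ be the following closed polygon. In $Q$, it consists of the segments $\{x_k\pm w\}\times[0,1+w]$ and the horizontal segment joining their top ends. It continues vertically into $T_k$ up to the height $w/\ell_k$, and closes up horizontally there. These polygons are disjoint, and they sweep out an open flat annulus in $X\setminus\Gamma$. Fix one of them, $\tau$, which contains no critical value of $u$.

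The image of $u$ contains the interior of $T_k$. Indeed, collapsing everything except the interior and the top side of $T_k$ to a point turns $X$ into a disk, and $\Gamma$ goes once around its boundary. So $u^{-1}(\tau)$ is a nonempty compact subset of $D$, and it covers $\tau$. One of its components is a piecewise smooth Jordan curve which covers $\tau$ with some degree $n\geq1$. It bounds a Lipschitz domain $\Omega$, and $u|_\Omega$ is a least area disk.

{\em Upper bound:} Letting $w\to0$ deforms $\tau$, through area at most $\Area(Q)+\Area(T_k)=5$, to the loop $a_0^N$ together with the spine traversed back and forth. The loop $a_i^{2j}$ is homotopic to $a_{i+1}^j$ across $j$ copies of $F_i$. As $N=2^{2k}$, we reach the loop $a_{2k}$ after using fewer than $N$ pentagons, and we fill it with its cap. Taking an $n$-fold branched cover of this disk, we get
\begin{equation}\label{upper}
\e^{-2}\Area(u|_\Omega)\leq n\,(20k^2+NA+4).
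\end{equation}

{\em Lower bound:} Project each $T_j$ to its bottom, each $Y_j$ with $j\neq k$ to its spine, and then $Q$ to the spine of $Y_k$. This gives a retraction $\pi:X\to Y_k$ which sends $X\setminus Y_k$ into the $1$-skeleton. With a suitable orientation of $\Omega$, the map $\pi\circ u|_\Omega$ defines a cellular chain $\sum b_iF_i+\sum c_iC_i$ with boundary $nN\,a_0$. Here $b_i$ and $c_i$ are the degrees of $u|_\Omega$ over the open faces. Since $\partial F_i=2a_i-a_{i+1}$ and $\partial C_i=a_i$, putting $b_{-1}=nN$ we have
$$b_{i-1}=2b_i+c_i\qquad(0\leq i<2k).$$
Almost every point of $F_i$ is covered at least $|b_i|$ times, and similarly for $C_i$. Hence,
\begin{equation}\label{lower}
\e^{-2}\Area(u|_\Omega)\geq\sum_i A|b_i|+\sum_i4|c_i|.
\end{equation}

For $0\leq i\leq k$, let $\alpha_i=A+(4-A)2^{i-k}$. Then $0<\alpha_i\leq\alpha_k=4$ and $2\alpha_i-\alpha_{i+1}=A$. So, for $0\leq i<k$,
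$$\alpha_ib_{i-1}-\alpha_{i+1}b_i=Ab_i+\alpha_ic_i\leq A|b_i|+4|c_i| .$$
Summing over these $i$, and using \eqref{lower} and \eqref{upper}, we obtain
$$\alpha_0\,nN-4b_{k-1}\leq n\,(20k^2+NA+4).$$
Since $(\alpha_0-A)N\geq2^{k+1}$, this gives $4b_{k-1}\geq n(2^{k+1}-20k^2-4)$. Therefore, for large $k$, the area of $u$ over the pentagon $F_{k-1}$ of $Y_k$ is at least
$$A\e^2b_{k-1}\geq\frac{2^{k+1}-20k^2-4}{16k^2},$$
which tends to infinity.

These pentagons converge to the point $(0,1/2)\in Q$, which is not on $\Gamma$. A compact neighborhood of this point which misses $\Gamma$ has compact preimage in $D$, and $u$ has finite area there. This is a contradiction.
\end{proof}

\begin{rmk}
The space $X$ is a countable union of flat faces and segments, so the metric differentials of Sobolev maps into $X$ come from inner products. By \cite{LW}, every {\em rectifiable} Jordan curve in $X$ is therefore spanned by a least area disk. The curve $\Gamma$ is locally rectifiable except at the single point $(0,0)$.
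\end{rmk}

\section{Final Remarks}

\subsection{Surfaces of Higher Genus}
The proof of Lemma \ref{key} does not use that the domain is a disk. However, for higher genus or several boundary curves, the conformal structure can also degenerate in the interior. When the areas are finite, this is excluded by the Douglas condition, see \cite{CF}. We do not treat the corresponding problem for arbitrary Jordan curves in manifolds, where that condition would compare infinite quantities.

\subsection{Rough Ambient Metrics}
Beyond the known theory for rectifiable curves, we used the curvature bound essentially in two ways: to build a folding map which does not increase lengths, and to prove Lemma \ref{sub}. Theorem \ref{example} shows that some such control at small scales is needed. We do not know whether Theorem \ref{main} remains true for Riemannian metrics which are only continuous.

\end{document}
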